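# A short proof of the Bianchini–Zizza theorem on mixing BV vector fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bianchini and Zizza proved that, in a $G_\delta$ set of divergence-free fields containing all BV fields, ergodicity and weak mixing are generic, strong mixing is meagre, and exponential mixing is dense. The hard step is to approximate a given field by one whose flow permutes the squares of a grid. We show that the steady fields whose multiples can all be so approximated form a closed linear space. It then suffices to approximate one explicit flow, the motion at unit speed around concentric squares. This gives a short proof of the whole theorem, which also works in every dimension $d\ge2$.

## 1. Introduction

### The theorem

Let $K=[0,1]^2$. Let $\mathcal E$ be the Banach space of fields $b\in L^1([0,1]\times\mathbb R^2;\mathbb R^2)$ that vanish outside $K$ and are divergence-free in $\mathbb R^2$. Write $\|b\|$ for the $L^1$ norm, and put
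$$\mathcal B=\mathcal E\cap L^\infty([0,1];BV(\mathbb R^2)).$$
For $b\in\mathcal B$, let $\Phi(b)=(X^b_t)_{0\le t\le1}$ be the regular Lagrangian flow, and put $T_b=X^b_1$. We ignore null sets throughout.

Let $\operatorname{Aut}$ be the group of invertible measure-preserving maps of $K$, with the topology of $L^1$ convergence. Equivalently, $S_n\to S$ when $f\circ S_n^{-1}\to f\circ S^{-1}$ in $L^2$ for every bounded $f$.

We call $T\in\operatorname{Aut}$ *exponentially mixing* if there are $C>0$ and $\lambda\in(0,1)$ such that
$$\Big|\int_K f\,(g\circ T^n)-\int_K f\int_K g\Big|\le C\lambda^n\|f\|_{\rm Lip}\|g\|_{\rm Lip}\tag{1}$$
for all $n\ge0$ and all Lipschitz $f,g$. Here $\|f\|_{\rm Lip}=\sup|f|+\operatorname{Lip}f$. A field $b$ is called ergodic, or weakly, strongly or exponentially mixing, if $T_b$ is.

**Theorem** (Bianchini–Zizza [3]). *There is a $G_\delta$ set $\mathcal U\subset\mathcal E$ containing $\mathcal B$ with the following properties.*

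1. *$\Phi$ extends to a continuous map $\mathcal U\to C([0,1];\operatorname{Aut})\subset C([0,1];L^1(K))$. In particular, $T_b$ is defined for all $b\in\mathcal U$.*
2. *The ergodic fields form a residual $G_\delta$ subset of $\mathcal U$.*
3. *The weakly mixing fields form a residual $G_\delta$ subset of $\mathcal U$.*
4. *The strongly mixing fields form a set of first category in $\mathcal U$.*
5. *The exponentially mixing fields belonging to $\mathcal B$ are dense in $\mathcal U$.*

Condition (1) implies strong mixing, since Lipschitz functions are dense in $L^2$. It also implies exponential mixing in the sense of [3], namely exponential decay of correlations for a countable generating family of sets. Indeed, the indicator of a rectangle is within $O(\eta)$ in $L^1$ of a $[0,1]$-valued function with Lipschitz constant $1/\eta$. Taking $\eta=\lambda^{n/3}$ shows that correlations of rectangles are $O(\lambda^{n/3})$, uniformly in the rectangles.

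### Previous work

For measure-preserving maps, weak mixing is generic by Halmos [8], and strong mixing is meagre by Rokhlin [11].

For vector fields, the only proof of the theorem known to me is the original one [3]. It builds on Shnirelman's discretisation of diffeomorphisms [14]. A smooth flow is cut into maps close to the identity, and each is made piecewise affine by three nonlinear corrections, with BV estimates for each. The accumulated distortion is removed by rotations at stopping times that depend on the cell. The resulting permutation is made cyclic in two stages, and is finally perturbed by baker's maps. An extension to $d\ge3$ is sketched.

In related work, Schiffer and Zizza [12, 13] realise permutations and diffeomorphisms by flows with sharp bounds on the action. Their planar fields for diffeomorphisms are controlled in BV only on compact subintervals of $[0,1)$, so they need not belong to $\mathcal B$.

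### What is new

The contribution is the proof. Its main new part is Section 3, where a linearity lemma and one computation at the corner of a square replace the whole discretisation. No general diffeomorphism is discretised, no total variation is estimated, and no cycles are merged. We also obtain the uniform decay (1), and a complete proof in all dimensions (Section 6).

The intermediate approximation theorems of [3] carry additional quantitative information, including a bound on the total variation of the approximants. That bound is not part of the theorem above, and we neither use nor reprove it.

Several ideas are borrowed. The BV rotation of a square appears in Depauw [5]. Elgindi and Zlatoš [7] build a baker's map from rotations. Placing baker's maps on adjacent cells, and studying the resulting averaging matrices, comes from [3]. So does the category argument, which follows [8, 11]. Lemma 3 is a version of the classical Lie–Trotter argument, adapted to discontinuous flows; see [6] for a recent use with smooth flows.

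### Standard facts used

The planar proof quotes only the following.

* **Flows** [1, 2]. Each $b\in\mathcal B$ has a unique regular Lagrangian flow, and it is a continuous path in $\operatorname{Aut}$. For bounded $f$, the function $f\circ(X_t^b)^{-1}$ is the unique bounded weak solution of $\partial_t\rho+\operatorname{div}(b\rho)=0$ with $\rho_0=f$.
* **Topology** [10]. $\operatorname{Aut}$ is a Polish group, so $C([0,1];\operatorname{Aut})$ is a Polish space. By Kuratowski's theorem, a continuous map from a subset of a metric space to a Polish space extends continuously to a $G_\delta$ set.
* **Ergodic theory** [9]. We use the mean ergodic theorem, the implications strongly mixing $\Rightarrow$ weakly mixing $\Rightarrow$ ergodic, and the fact that $T$ is weakly mixing exactly when $T\times T$ is ergodic.

Products of maps denote composition, and $\nabla^\perp=(-\partial_y,\partial_x)$. In Sections 2–4, $C$ denotes absolute constants.

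## 2. Cheap moves

The *concatenation* of $b^1,\dots,b^n\in\mathcal E$ is the field equal to $n\,b^i_{nt-i+1}$ for $(i-1)/n<t<i/n$. It depends linearly on $(b^1,\dots,b^n)$ and has norm $\sum_i\|b^i\|$. If all the $b^i$ lie in $\mathcal B$, then so does their concatenation, and its time-one map is $T_{b^n}\cdots T_{b^1}$.

Define the *cost* of $S\in\operatorname{Aut}$ by
$$\ell(S)=\inf\{\|a\|:a\in\mathcal B,\ T_a=S\}\in[0,\infty].$$
Concatenation gives $\ell(SS')\le\ell(S)+\ell(S')$.

**Lemma 1.** *If $b\in\mathcal B$ and $\ell(S)<\varepsilon$, there is $c\in\mathcal B$ with $T_c=ST_b$ and $\|c-b\|<\varepsilon$.*

*Proof.* Choose $a\in\mathcal B$ with $T_a=S$ and $\|a\|<\varepsilon$. Put
$$c_t=\frac1{1-s}\,b_{t/(1-s)}\quad(t<1-s),\qquad c_t=\frac1s\,a_{(t-1+s)/s}\quad(t>1-s).$$
Then $c\in\mathcal B$ and $T_c=ST_b$. As $s\to0$, the first piece tends to $b$ in $L^1$. The second piece has norm $\|a\|$. ∎

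Let $\Delta\subset K$ be a triangle or a parallelogram. A *turn* of $\Delta$ is a map that is the identity outside $\Delta$, and on $\Delta$ is an affine map shifting the vertices cyclically.

**Lemma 2.** *A turn of $\Delta$ has cost at most $3\,|\Delta|\operatorname{diam}\Delta$.*

*Proof.* Put the origin at the centroid, and let $p_1,\dots,p_k$ be the vertices in cyclic order. The triangles $0p_ip_{i+1}$ have equal areas. Write the points of the $i$th triangle as
$$r\big((1-s)p_i+sp_{i+1}\big),\qquad 0\le r,s<1.$$
In every triangle the area element is $(2|\Delta|/k)\,r\,dr\,ds$. So the motion $\dot r=0$, $\dot s=1$, continued in the next triangle when $s$ reaches $1$, preserves area.

Its velocity $r(p_{i+1}-p_i)$, extended by zero outside $\Delta$, is therefore divergence-free. It is linear on each triangle, hence BV, and is bounded by $\operatorname{diam}\Delta$. Its time-one map is the turn $p_i\mapsto p_{i+1}$. Every turn of $\Delta$ is a product of at most three copies of this one. ∎

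## 3. Permutation fields are dense

The *$N$-grid* divides $K$ into $N^2$ equal square *cells*. A *permutation* is an element of $\operatorname{Aut}$ that translates each cell of some grid onto a cell of that grid. A permutation of the $N$-grid is also a permutation of every $kN$-grid, so permutations form a group. Put
$$\mathcal P=\{b\in\mathcal B:T_b\text{ is a permutation}\},\qquad D(b)=\inf_{p\in\mathcal P}\|b-p\|\quad(b\in\mathcal E).$$
Our aim is to show that $D\equiv0$.

The function $D$ is $1$-Lipschitz. Since $\mathcal P$ is closed under concatenation,
$$D(\text{concatenation of }b^1,\dots,b^n)\le\sum_iD(b^i).\tag{2}$$
Let $\mathcal E_0\subset\mathcal E$ consist of the time-independent fields. A special case of (2) is
$$D(nv)\le nD(v)\qquad(v\in\mathcal E_0,\ n\in\mathbb N).\tag{3}$$

Let $\mathcal S\subset\mathcal E_0$ consist of the smooth fields with compact support in the interior of $K$. It is dense in $\mathcal E_0$: shrink a field slightly towards the centre of $K$, then mollify.

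**Lemma 3.** *The set*
$$W=\{v\in\mathcal E_0: D(sv)=0\text{ for all }s\in\mathbb R\}$$
*is a closed linear subspace of $\mathcal E_0$.*

*Proof.* Clearly $W$ is closed and invariant under scalar multiplication. So it suffices to show that $D(v+w)=0$ for $v,w\in W$.

*Step 1: composing with a smooth flow.* Let $u\in\mathcal S$ have flow $X_t$ and Lipschitz constant $L$. For $b\in\mathcal E$ put
$$(\Lambda_ub)_t=u+(X_t)_*b_t,\qquad\text{where }(X_t)_*b_t=(\nabla X_t\,b_t)\circ X_t^{-1}.$$
The maps $X_t$ are smooth area-preserving diffeomorphisms with $|\nabla X_t|\le e^L$. Hence $\Lambda_u$ preserves $\mathcal E$ and $\mathcal B$, and is $e^L$-Lipschitz. For $b\in\mathcal B$, the chain rule shows that the flow of $\Lambda_ub$ is $X_tX^b_t$. Also $\Lambda_{-u}u=0$, because $u$ is invariant under its own flow.

We claim that
$$D(\Lambda_ub)\le e^{L}D(b)+e^{2L}D(u).\tag{4}$$
Let $p,q\in\mathcal P$ and $\varepsilon>0$. The field $\Lambda_{-u}p$ has time-one map $X_1^{-1}T_p$, and
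$$\|\Lambda_{-u}p\|=\|\Lambda_{-u}p-\Lambda_{-u}u\|\le e^L\|p-u\|.$$
By Lemma 1 there is $c\in\mathcal B$ with
$$T_c=X_1^{-1}T_pT_q,\qquad \|c-q\|\le e^L\|p-u\|+\varepsilon.$$
The time-one map of $\Lambda_uc$ is the permutation $T_pT_q$. Therefore
$$D(\Lambda_ub)\le e^L\|b-c\|\le e^L\big(\|b-q\|+e^L\|p-u\|+\varepsilon\big).$$
Taking the infimum over $p,q,\varepsilon$ gives (4).

*Step 2: small time steps.* Let $v,w\in W$, and keep $u\in\mathcal S$ fixed. Then $D(w/n)=0$ and $D(u/n)\le\|u-v\|/n$. As $n\to\infty$,
$$n\,\Lambda_{u/n}(w/n)=u+(X_{t/n})_*w\longrightarrow u+w\quad\text{in }\mathcal E.$$
This convergence is clear for smooth $w$, and follows in general by density. Now use (3), and then (4) with $u/n$ and $w/n$:
$$D(u+w)\le nD\Big(\frac{u+w}n\Big)\le nD\big(\Lambda_{u/n}(w/n)\big)+o(1)\le e^{2L/n}\|u-v\|+o(1).$$
Letting $n\to\infty$ removes the dependence on $L$ and gives $D(u+w)\le\|u-v\|$. Finally let $u\to v$. ∎

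For an axis-parallel square $Q$, let $\psi_Q(z)=\operatorname{dist}(z,\mathbb R^2\setminus Q)$. Its graph is a pyramid.

**Lemma 4.** *If $Q\subset K$ has rational vertices, then $\nabla^\perp\psi_Q\in W$.*

*Proof.* The flow of $v=-\nabla^\perp\psi_Q$ moves points counterclockwise, at unit speed, around the squares concentric with $Q$.

Take a grid of mesh $h$ in which $Q$ is a block of $2m\times2m$ cells. The mesh can be arbitrarily small. Apart from its four central cells, $Q$ consists of $m-1$ concentric rings, each one cell wide. Let
$$v'=-\nabla^\perp\min\{\psi_Q,(m-1)h\}\in\mathcal B.$$
This field equals $v$ on the rings and vanishes elsewhere, so $\|v-v'\|=4h^2$.

Let $F=T_{hv'}$, which advances every point of the rings by arclength $h$. Let $P$ be the permutation that advances every cell of the rings one place counterclockwise and fixes the other cells. We show that $F$ and $P$ differ by three small turns at each corner.

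The diagonals of $Q$ cut each ring into four trapezoids, whose parallel sides have length at least $2h$. By symmetry it suffices to consider a bottom trapezoid. Use $h$ as the unit of length, and choose coordinates in which the bottom right cell of the ring is $[0,1]^2$. The trapezoid lies in the row $0<y<1$ and ends at the diagonal $x+y=1$.

On the part of the trapezoid where $x+y<0$, both $F$ and $P$ are the translation by $(1,0)$. The remaining part is the parallelogram
$$\Pi=\{0<y<1,\ 0<x+y<1\}.$$
Under $F$, a point of $\Pi$ moves right by $1-x-y$ and then up by $x+y$. So on $\Pi$,
$$F(x,y)=(1-y,\ x+2y),\qquad P(x,y)=\begin{cases}(x+1,y),&x<0,\\ (x,y+1),&x>0.\end{cases}$$
Both maps send $\Pi$ onto the parallelogram $\Pi'$ with consecutive vertices
$$\alpha=(1,0),\quad\beta=(1,1),\quad\gamma=(0,2),\quad\delta=(0,1).$$
Both are affine on each of the two triangular halves of $\Pi$, and act on the vertices as follows.

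| Half of $\Pi$ | Vertices | Images under $F$ | Images under $P$ |
|---|---|---|---|
| $x<0$ | $(0,0),(0,1),(-1,1)$ | $\alpha,\gamma,\delta$ | $\alpha,\beta,\delta$ |
| $x>0$ | $(0,0),(1,0),(0,1)$ | $\alpha,\beta,\gamma$ | $\delta,\beta,\gamma$ |

The turn $\alpha\mapsto\beta\mapsto\gamma\mapsto\delta\mapsto\alpha$ of $\Pi'$ changes the triples in the $F$ column to $(\beta,\delta,\alpha)$ and $(\beta,\gamma,\delta)$. These are cyclic shifts of the triples in the $P$ column. So on $\Pi'$, the map $PF^{-1}$ is a turn of $\Pi'$ followed by turns of the triangles $\alpha\beta\delta$ and $\beta\gamma\delta$.

Return to the original unit of length. There are $4(m-1)\le2/h$ disjoint parallelograms $\Pi'$, and $PF^{-1}$ is the identity outside them. Each turn costs at most $Ch^3$ by Lemma 2. Hence $\ell(PF^{-1})\le Ch^2$, and Lemma 1 gives
$$D(hv)\le h\|v-v'\|+D(hv')\le Ch^2.$$
For $s>0$, apply (3) with $n=\lfloor s/h\rfloor$:
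$$D(sv)\le h\|v\|+nD(hv)\le h\|v\|+Csh.$$
Letting $h\to0$ gives $D(sv)=0$. The mirror image of this argument treats $s<0$. ∎

**Proposition 5.** *$\mathcal P$ is dense in $\mathcal E$.*

*Proof.* Let $u\in\mathcal S$. Then $u=\nabla^\perp\phi$, with $\phi$ smooth and compactly supported in the interior of $K$. For small rational $r>0$, let $\psi_r$ be the multiple of $\psi_{[-r,r]^2}$ with integral $1$. We have
$$u*\psi_r=\int\phi(z)\,\nabla^\perp\psi_r(\cdot-z)\,dz.$$
The integrand is a continuous $L^1$-valued function of $z$. So the integral is a limit of Riemann sums over rational points $z$, and it belongs to $W$ by Lemmas 3 and 4. Letting $r\to0$ gives $u\in W$. Hence $W=\mathcal E_0$.

By (2), $D$ vanishes on all concatenations of time-independent fields. These are the step functions of time on uniform partitions, which are dense in $\mathcal E=L^1([0,1];\mathcal E_0)$. ∎

## 4. From any permutation to exponential mixing

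The baker's map of $K$ is
$$B(x,y)=\Big(2x-i,\ \frac{y+i}2\Big)\qquad\text{for }\frac i2<x<\frac{i+1}2,\quad i=0,1.$$
It is a product of three turns. First turn the left and right halves of $K$ by $(x,y)\mapsto\big(\frac{y+i}2,\,1+i-2x\big)$. Then turn $K$ by $(x,y)\mapsto(1-y,x)$.

A *domino* is the union $R$ of two cells with a common side. Let $B_R$ be the copy of $B$ on $R$ obtained by translating and rescaling the two axes, extended by the identity outside $R$. It too is a product of three turns.

For $N\ge2$, let $S_N$ be the product of the maps $B_R$ over all dominoes of the $N$-grid, in any order. There are fewer than $2N^2$ dominoes, so Lemma 2 gives
$$\ell(S_N)\le C/N.\tag{5}$$

**Proposition 6.** *For every permutation $P$ of the $N$-grid, $T=S_NP$ is exponentially mixing.*

*Proof.* A horizontal or vertical *fibre* is a horizontal or vertical segment crossing one cell from side to side. Let $\mathcal H\subset L^2(K)$ consist of the functions constant on each horizontal fibre, and $\mathcal V$ of those constant on each vertical fibre. Let $E$ be the operator of averaging over each cell, and put $Uf=f\circ T^{-1}$. Fubini's theorem in each cell gives
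$$\langle f,g\rangle=\langle Ef,Eg\rangle\qquad(f\in\mathcal H,\ g\in\mathcal V).\tag{6}$$

*Step 1: fibres contract.* The map $B_R^{-1}$ sends each horizontal fibre in $R$ into a single horizontal fibre, halving distances. It fixes the fibres outside $R$. The map $B_R$ does the same to vertical fibres, and $P$ translates fibres onto fibres.

Every cell lies in a domino, so every fibre is contracted by at least one factor of the product. Hence $T^{-1}$ maps each horizontal fibre into a horizontal fibre, and $T$ maps each vertical fibre into a vertical fibre, in both cases with Lipschitz constant at most $1/2$.

*Step 2: cell averages equalise.* Let $A_R$ be the orthogonal projection, on the space of functions constant on cells, that replaces the two values in $R$ by their mean. If $f\in\mathcal H$, then $f\circ B_R^{-1}\in\mathcal H$ by Step 1. Moreover,
$$E(f\circ B_R^{-1})=A_REf.\tag{7}$$
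Since the integral over $R$ is preserved, we need only check that $f\circ B_R^{-1}$ has equal averages on the two cells of $R$. If the cells are side by side, this function is independent of $x$ throughout $R$. If one is above the other, their preimages are the left and right halves of $R$, on which $f$ has equal integrals. This proves (7).

It follows that $U\mathcal H\subset\mathcal H$ and $EU=AE$ on $\mathcal H$, where $A$ is the isometry $f\mapsto f\circ P^{-1}$ followed by all the projections $A_R$.

Suppose $f$ is constant on cells and $\|Af\|_2=\|f\|_2$. An orthogonal projection preserves the norm only of vectors that it fixes. So each $A_R$ in turn fixes $f\circ P^{-1}$. This function then agrees on all adjacent cells, and is constant. By finite dimensionality, the norm of $A$ on functions of mean zero is at most some $\theta\in(0,1)$. Since $A$ preserves the mean, (6) gives
$$|\langle U^jf,g\rangle|=|\langle A^jEf,Eg\rangle|\le\theta^j\|f\|_2\|g\|_2\tag{8}$$
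for all $j\ge0$, all $f\in\mathcal H$ of mean zero, and all $g\in\mathcal V$.

*Step 3: Lipschitz functions.* Let $\|f\|_{\rm Lip},\|g\|_{\rm Lip}\le1$, and subtract from $f$ its mean. Both functions still have $L^2$ norm and Lipschitz constant at most $1$. Let $f_k\in\mathcal H$ be the average of $U^kf$ over horizontal fibres. Let $g_k\in\mathcal V$ be the average of $U^{-k}g$ over vertical fibres. Then $f_k$ has mean zero and $\|f_k\|_2,\|g_k\|_2\le1$. By Step 1,
$$\|U^kf-f_k\|_2\le2^{-k},\qquad\|U^{-k}g-g_k\|_2\le2^{-k}.$$
Since $U$ is unitary, (8) gives, for $n\ge2k$,
$$|\langle U^nf,g\rangle|=|\langle U^{n-2k}U^kf,\,U^{-k}g\rangle|\le\theta^{n-2k}+2^{1-k}.$$
Taking $k=\lfloor n/3\rfloor$ proves (1). ∎

## 5. Proof of the theorem

**Part 1.** By Kuratowski's theorem it suffices to show that $\Phi$ is continuous on $\mathcal B$. This is the usual stability of flows. We recall the argument to make clear that it needs no uniform BV bound.

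Let $b^n,b\in\mathcal B$ with $\|b^n-b\|\to0$, and let $f$ be bounded. The solutions $\rho^n_t=f\circ(X^{b^n}_t)^{-1}$ are uniformly bounded. For smooth $\varphi$ and $s<t$, they satisfy
$$\Big|\int(\rho^n_t-\rho^n_s)\varphi\Big|\le\|f\|_\infty\|\nabla\varphi\|_\infty\int_s^t\|b^n_r\|_{L^1}\,dr.$$
By Arzelà–Ascoli, every subsequence has a further subsequence converging weakly in $L^2$, uniformly in $t$. The limit is a bounded solution for $b$, so by uniqueness it is $\rho_t=f\circ(X_t^b)^{-1}$.

All these functions have $L^2$ norm $\|f\|_2$. Hence $\rho^n_{t_n}\to\rho_t$ strongly whenever $t_n\to t$. Thus $X^{b^n}_{t_n}\to X^b_t$ in $\operatorname{Aut}$ whenever $t_n\to t$, which means that $\Phi(b^n)\to\Phi(b)$ uniformly.

**Part 5.** Let $b\in\mathcal U$ and $\varepsilon>0$. Proposition 5 gives $p\in\mathcal P$ with $\|p-b\|<\varepsilon$. The map $T_p$ is a permutation of the $N$-grid for arbitrarily large $N$. By (5), we may choose such an $N$ with $\ell(S_N)<\varepsilon$. Lemma 1 gives $c\in\mathcal B$ with $T_c=S_NT_p$ and $\|c-b\|<2\varepsilon$. By Proposition 6, $c$ is exponentially mixing.

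**Parts 2 and 3.** Both sets are dense by Part 5, so it remains to show that they are $G_\delta$. Let $(f_j)$ be dense among the functions of mean zero in $L^2(K)$. The number
$$\inf_{n\ge1}\Big\|\frac1n\sum_{k<n}f_j\circ T_b^k\Big\|_2$$
is the norm of the projection of $f_j$ onto the invariant functions. Indeed, all the averages have this projection, and they converge to it by the mean ergodic theorem. So $b$ is ergodic exactly when this infimum vanishes for every $j$. Each norm is continuous in $b\in\mathcal U$, so this is a $G_\delta$ condition. The same argument for $T_b\times T_b$ treats weak mixing.

**Part 4.** Fix $M\subset K$ with $|M|=1/2$. Every strongly mixing field belongs to one of the closed sets
$$\mathcal F_n=\{b\in\mathcal U:\ |M\cap T_b^{-k}M|\le1/3\text{ for all }k\ge n\}.$$
A permutation has finite order, so no $\mathcal F_n$ meets $\mathcal P$. By Proposition 5, each $\mathcal F_n$ is nowhere dense. ∎

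## 6. Higher dimensions

**Corollary.** *The theorem holds with $K=[0,1]^d$, for every $d\ge2$.*

*Proof.* Lemmas 1 and 3, inequality (2) and Section 5 do not use the dimension. It remains to extend Propositions 5 and 6, and the bound (5).

*Density of permutation fields.* Fix $i<j$ and a box $I\subset[0,1]^{d-2}$ with rational vertices in the other coordinates. A field $b$ in the $(x_i,x_j)$-plane lifts to the field $\mathbf 1_I\,b$. Lifting is a bounded linear operation that preserves $\mathcal B$ and $\mathcal P$. By the planar Proposition 5, the lift of every time-independent field lies in $W$.

Approximating by step functions in the other coordinates and using Lemma 3, we obtain
$$\partial_i\phi\;e_j-\partial_j\phi\;e_i\in W\qquad\text{for all }\phi\in C_c^\infty((0,1)^d).$$
Every field in $\mathcal S$ is a finite sum of such fields. This is the compactly supported Poincaré lemma [4, §4]: a closed compactly supported $(d-1)$-form on the open cube has a compactly supported primitive. So $W=\mathcal E_0$, and the proof of Proposition 5 ends as before.

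*Mixing.* A domino now consists of two cubes with a common face. If they are adjacent in direction $e_j$, let $B_R$ be the baker's map in the $(x_1,x_j)$-plane, or in the $(x_1,x_2)$-plane when $j=1$. It expands $x_1$ and fixes the coordinates outside that plane. By lifting, its cost is $O(N^{-d-1})$. There are at most $dN^d$ dominoes, so (5) holds with a constant depending on $d$.

Order the product $S_N$ so that dominoes of the same direction are consecutive. Take as horizontal fibres the segments crossing a cell in direction $e_1$, and as vertical fibres the slices $x_1=\mathrm{const}$ of a cell. During the product, each fibre is acted on by at least one domino of each direction. Hence vertical fibres are contracted by a factor of at least $2$ in each of $x_2,\dots,x_d$, and Step 1 of Proposition 6 holds. Identities (6) and (7) follow from Fubini's theorem and the planar case. The rest of that proof is unchanged, up to constants depending on $d$. ∎

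## References

1. L. Ambrosio, *Transport equation and Cauchy problem for BV vector fields*, Invent. Math. 158 (2004), 227–260.
2. L. Ambrosio and G. Crippa, *Continuity equations and ODE flows with non-smooth velocity*, Proc. Roy. Soc. Edinburgh Sect. A 144 (2014), 1191–1244.
3. S. Bianchini and M. Zizza, *Properties of mixing BV vector fields*, Comm. Math. Phys. 402 (2023), 1953–2009. Comparisons above refer to arXiv:2110.03581.
4. R. Bott and L. W. Tu, *Differential Forms in Algebraic Topology*, Springer, 1982.
5. N. Depauw, *Non unicité des solutions bornées pour un champ de vecteurs BV en dehors d'un hyperplan*, C. R. Math. Acad. Sci. Paris 337 (2003), 249–252.
6. D. DeTurck, *Rotations, shears, and two-generation on spheres*, arXiv:2610.27507.
7. T. M. Elgindi and A. Zlatoš, *Universal mixers in all dimensions*, Adv. Math. 356 (2019), 106807.
8. P. R. Halmos, *In general a measure preserving transformation is mixing*, Ann. of Math. 45 (1944), 786–792.
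9. P. R. Halmos, *Lectures on Ergodic Theory*, Mathematical Society of Japan, 1956.
10. A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
11. V. A. Rokhlin, *A "general" measure-preserving transformation is not mixing*, Dokl. Akad. Nauk SSSR 60 (1948), 349–351.
12. S. Schiffer and M. Zizza, *On incompressible flows in discrete networks and Shnirelman's inequality*, arXiv:2410.01576.
13. S. Schiffer and M. Zizza, *On Shnirelman's inequality in 2D: Irreversible behavior and Euler–Lagrange variational formulation*, arXiv:2609.31294.
14. A. I. Shnirelman, *On the geometry of the group of diffeomorphisms and the dynamics of an ideal incompressible fluid*, Mat. Sb. 128(170) (1985), 82–109.
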